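\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title{The second and higher moments of gaps\\ between sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sums of two squares up to $x$ have $O(x\sqrt{\ln x}/H^2)$ gaps of length at least $H$, uniformly in $H$, and we improve this bound by a power of $x$ when $H\geq x^{7/32+\eps}$. It follows that the $\gamma$-th moment of the gaps has the conjectured order for $1<\gamma<2$ and is $O(x(\ln x)^{3/2})$ for $\gamma=2$. For every $\gamma>2$ we save a power of $x$ over the bound given by the theorems of Kalmynin and Bambah--Chowla.
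\end{abstract}

\section{Introduction}

Write $\mathcal S=\{s_1<s_2<\ldots\}$ for the set of positive integers of the form $a^2+b^2$ with $a,b\in\mathbb Z$. We study the distance function and the moments of gaps of this set,
$$R(y)=\min_{n\in\mathcal S}|y-n|,\qquad G_\gamma(x)=\sum_{s_{n+1}\leq x}(s_{n+1}-s_n)^\gamma .$$
For a single gap one has the classical estimate of Bambah and Chowla \cite{BC}.

\begin{theorem}\label{tBC}
For $y\geq 1$ we have $R(y)\ll y^{1/4}$.
\end{theorem}

In the other direction, Richards \cite{Ri} showed that $R(y)\gg\ln y$ for arbitrarily large $y$; see also \cite{DEKKM}. By Landau's theorem the average gap up to $x$ has order $\sqrt{\ln x}$, so H\"older's inequality gives $G_\gamma(x)\gg x(\ln x)^{(\gamma-1)/2}$ for $\gamma>1$. This is expected to be the true order.

\begin{conjecture}\label{conj}
For every $\gamma>1$ we have $G_\gamma(x)\ll_\gamma x(\ln x)^{(\gamma-1)/2}$.
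\end{conjecture}

The full conjecture would imply $R(y)\ll y^\eps$. Hooley \cite{Ho} established a part of it.

\begin{theorem}
Conjecture \ref{conj} holds for $\gamma<5/3$.
\end{theorem}

Kalmynin \cite{Ka} reached the second moment at the cost of a larger power of the logarithm.

\begin{theorem}\label{tK}
We have $G_\gamma(x)\ll_\gamma x(\ln x)^{3(\gamma-1)/2}$ for $1<\gamma<2$, and $G_2(x)\ll x(\ln x)^{5/2}$.
\end{theorem}

For $\gamma>2$, Theorems \ref{tBC} and \ref{tK} give $G_\gamma(x)\ll x^{(\gamma+2)/4+\eps}$. Our main result improves Theorem \ref{tK} for all $1<\gamma\leq2$ and this last bound for all $\gamma>2$.

\begin{theorem}\label{main}
Let $x\geq2$ and $\eps>0$. Then
$$G_\gamma(x)\ll_{\gamma,\eps}\begin{cases}
x(\ln x)^{(\gamma-1)/2},&1<\gamma<2,\\
x(\ln x)^{3/2},&\gamma=2,\\
x^{(7\gamma+18)/32+\eps},&2<\gamma\leq 82/25,\\
x^{(29\gamma+70)/129+\eps},&82/25\leq\gamma\leq5,\\
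x^{\gamma/4+5/12+\eps},&\gamma\geq5.
\end{cases}$$
\end{theorem}

For $\gamma=3,4,5$ the exponents $5/4$, $3/2$, $7/4$ thus become $39/32$, $62/43$, $5/3$. We deduce Theorem \ref{main} from bounds for the Lebesgue measure
$$m(x,H)=\mes\{0\leq y\leq x:\ R(y)\geq H\},$$
for which \cite{Ka} gives $O(x(\ln x)^{3/2}/H)$.

\begin{theorem}\label{meas}
Uniformly for $x\geq2$ and $H\geq1$ we have
\begin{align}
m(x,H)&\ll x\sqrt{\ln x}\,H^{-1},\label{A}\\
m(x,H)&\ll_\eps x^{5/3+\eps}H^{-4},\label{B}\\
m(x,H)&\ll_\eps x^{32/25+\eps}H^{-57/25}.\label{C}
\end{align}
\end{theorem}

A gap of length at least $4H$ contributes at least $2H$ to $m(x,H)$, which gives the following.

\begin{corollary}
For $g\geq1$, the number of gaps up to $x$ of length at least $g\sqrt{\ln x}$ is $O\bigl(x/(g^2\sqrt{\ln x})\bigr)$. For fixed $c>0$, the number of gaps of length at least $cx^{1/4}$ is $O(x^{5/12+\eps})$.
\end{corollary}

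\begin{remark}
We claim no priority for the first line of Theorem \ref{main}. It was asserted by Plaksin \cite{Pl,Pl2}, whose proof has been disputed (see \cite{Ha} and \cite[Remark 1]{Ka}), and a proof was announced by Matom\"aki and Radziwi\l\l{} \cite[\S1.3]{MR}. Here it comes out of the endpoint estimate \eqref{A}. Our main concern is the range $\gamma\geq2$.
\end{remark}

\begin{remark}
The proof of \eqref{A} follows Hooley's plan of damping the representation function by sieve weights and computing a variance. The other two bounds go beyond what a variance can give. Both start from Kalmynin's sum of Bessel functions.

For \eqref{B} we run the Bambah--Chowla construction in many rational directions and use the outcome as an amplifier. Rational tangents are a familiar tool in the circle problem \cite{IM}.

For \eqref{C} we prove a large value estimate for sums $\sum a_ne^{2\pi it\sqrt n}$. The use of subdivision, Poisson summation and the additive structure of the set of large values follows Guth and Maynard \cite{GM}. The closest earlier work for square-root phases is that of de Faveri and Pandey \cite{dFP} on the sixth moment of the zeta function. We do not use their estimate. We rely instead on an average over dilations, which is controlled by a theorem of Heath-Brown \cite{HB}.
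\end{remark}

\section{Proof of the main theorem}

Throughout, $X$ is large and
$$E(X,H)=\{y\in[X,2X]:\ R(y)\geq H\}.$$
By Theorem \ref{tBC} this set is empty unless $H\ll X^{1/4}$. We write $A\lessapprox B$ if $A\ll_\eps X^\eps B$ for every $\eps>0$. We put $e(u)=e^{2\pi iu}$ and $\widehat f(\xi)=\int f(t)e(-t\xi)\,dt$. As usual, $r_2(n)$ is the number of representations of $n$ as a sum of two squares, $\chi$ is the non-principal character modulo $4$, and $c_q(h)$ is the Ramanujan sum. We fix a Schwartz function $\omega\geq0$ such that $\omega\geq1$ on $[-2,2]$ and $\widehat\omega$ is supported in $[-1,1]$.

We begin with the weights needed for \eqref{A}. Let $\mathcal P$ be the set of primes $p\equiv1\pmod 4$. Fix a smooth function $\Psi$ supported in $[-1,1]$ and non-increasing on $[0,1]$, with $\Psi(0)=1$. Put
$$D=X^{1/1000},\qquad Q=5\sqrt{DX}.$$
Let $\lambda_d=\mu(d)\Psi(\ln d/\ln D)$ if all prime factors of $d$ lie in $\mathcal P$, and $\lambda_d=0$ otherwise. Let $r_0(n)=r_2(n)/4$ for odd $n$ and $r_0(n)=0$ for even $n$. Define
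$$w(n)=\sum_{d\mid n}\lambda_dr_0(n/d),\qquad \Lambda_q=\sum_d\lambda_d\frac{(d,q)}{d}.$$
Since $\mathcal S$ is closed under multiplication, $w(n)=0$ unless $n\in\mathcal S$ and $n\equiv1\pmod4$.

\begin{lemma}\label{lw}
We have
$$\Lambda_1\asymp\frac1{\sqrt{\ln X}},\qquad \sum_{q\leq X}\frac{\Lambda_q^2}{q}\ll\frac1{\sqrt{\ln X}},\qquad \sum_{n\leq4X}w(n)^2\ll\frac X{\sqrt{\ln X}}.$$
\end{lemma}

\begin{proof}
As in \cite[Appendix D]{GT}, write $\Psi(u)=\int\psi(\tau)e^{-(1+i\tau)u}d\tau$ with a Schwartz function $\psi$, and put $z=(1+i\tau)/\ln D$. Then
$$\Lambda_q=\int\psi(\tau)P(z)b_z(q)\,d\tau,\qquad w(n)=\int\psi(\tau)w_z(n)\,d\tau,$$
where
$$P(z)=\prod_{p\in\mathcal P}(1-p^{-1-z}),\qquad b_z(q)=\prod_{p\mid q,\ p\in\mathcal P}\frac{1-p^{-z}}{1-p^{-1-z}}.$$
The function $w_z$ is multiplicative, with $w_z(p^k)=k+1-kp^{-z}$ for $p\in\mathcal P$ and $w_z(p^k)=r_0(p^k)$ otherwise.

The function $P(z)^{-2}$ equals $\zeta(1+z)L(1+z,\chi)$ times an Euler product that converges absolutely for $\operatorname{Re}z>-1/2$. Hence there are $C,c_0>0$ such that $P(z)=Cz^{1/2}(1+O(|z|))$ for $|z|\leq c_0$. For $|z|>c_0$ we have $P(z)\ll\ln D\ll1+|\tau|$. In both cases
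\begin{equation}\label{Pz}
P(z)\ll(1+|\tau|)^2(\ln D)^{-1/2}.
\end{equation}
By dominated convergence,
$$\Lambda_1\sqrt{\ln D}\to C\int\psi(\tau)(1+i\tau)^{1/2}d\tau=-\frac C{\sqrt\pi}\int_0^1\frac{\Psi'(u)}{\sqrt u}\,du>0.$$
This proves the first claim.

Since $|1-p^{-z}|\leq\min(2,|z|\ln p)$, Mertens' estimates give
$$\sum_{p\leq4X}\frac{|1-p^{-z}|}p\leq2\ln(2+|\tau|)+O(1).$$
Now $b_z(p)\ll|1-p^{-z}|$ on $\mathcal P$ and $b_z(p)=1$ off $\mathcal P$. Therefore
$$\sum_{q\leq X}\frac{|b_z(q)|^2}q\leq\prod_{p\leq X}\Bigl(1+\frac{|b_z(p)|^2}{p-1}\Bigr)\ll(2+|\tau|)^{O(1)}\sqrt{\ln X}.$$
Also $|w_z(p)|^2\leq1+4|1-p^{-z}|$ on $\mathcal P$, $w_z(p)=0$ off $\mathcal P$, and $|w_z(p^k)|\leq2k+1$. The standard upper bound for non-negative multiplicative functions \cite{HR} gives
$$\sum_{n\leq4X}|w_z(n)|^2\ll\frac X{\ln X}\exp\Bigl(\sum_{p\leq4X}\frac{|w_z(p)|^2}p\Bigr)\ll(2+|\tau|)^{O(1)}\frac X{\sqrt{\ln X}}.$$
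The other two claims follow from these bounds, \eqref{Pz} and Minkowski's inequality.
\end{proof}

Next we evaluate the correlations of $w$.

\begin{lemma}\label{lcorr}
Let $4\mid h$ and $0<|h|\leq X/10$. Let $f$ be smooth and supported in $[X/3,4X]$, with $f^{(j)}\ll_jX^{-j}$ for all $j\geq0$. Then
$$\sum_nw(n)w(n+h)f(n)=\frac{\pi^2}{16}\sum_{\substack{q\leq Q\\ q\ \mathrm{odd}}}\frac{\Lambda_q^2}{q^2}c_q(h)\int f(t)\,dt+O(D^3X^{3/4}).$$
\end{lemma}

\begin{proof}
Fix a smooth function $\sigma$ on $(0,\infty)$ with $\sigma(u)+\sigma(1/u)=1$ and $\sigma(u)=0$ for $u\geq2$. For $n\equiv1\pmod4$, pairing complementary divisors gives $r_0(n)=2\sum_{b\mid n}\chi(b)\sigma(b/\sqrt n)$. So our sum equals
\begin{equation}\label{open}
4\sum_{d_1,d_2,b_1,b_2}\lambda_{d_1}\lambda_{d_2}\chi(b_1b_2)\sum_{\substack{n\equiv1\ (4)\\ m_1\mid n,\ m_2\mid n+h}}F(n),
\end{equation}
where $m_i=d_ib_i$ and
$$F(t)=f(t)\,\sigma\bigl(b_1\sqrt{d_1/t}\bigr)\,\sigma\bigl(b_2\sqrt{d_2/(t+h)}\bigr).$$
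Only odd $m_1,m_2\leq Q$ contribute, and $g=(m_1,m_2)$ must divide $h$.

Put $s=4m_2/g$, and define $u$ modulo $s$ by $u\equiv-h/g\pmod{m_2/g}$ and $u\equiv g\pmod 4$. The conditions on $n$ say that $n=m_1l$ with $l\equiv u\,\overline{m_1/g}\pmod s$, where the bar denotes the inverse modulo $s$. By Poisson summation the inner sum in \eqref{open} is
$$\sum_{k\in\mathbb Z}A_k\,e\Bigl(\frac{ku\,\overline{m_1/g}}s\Bigr),\qquad A_k=\frac1{m_1s}\widehat F\Bigl(\frac k{m_1s}\Bigr).$$

Consider first $k=0$. Since $g\,1_{g\mid h}=\sum_{q\mid g}c_q(h)$, these terms contribute
$$\sum_{\substack{q\leq Q\\ q\ \mathrm{odd}}}c_q(h)\int f(t)\ell_q(t)\ell_q(t+h)\,dt,$$
where
$$\ell_q(t)=\sum_{q\mid db}\frac{\lambda_d\chi(b)}{db}\sigma\bigl(b\sqrt{d/t}\bigr)=\frac{\chi(q)}q\sum_d\lambda_d\frac{(d,q)}d\sum_b\frac{\chi(b)}b\sigma\Bigl(\frac{bq\sqrt{d/t}}{(d,q)}\Bigr).$$
Partial summation gives $\sum_b\chi(b)b^{-1}\sigma(bv)=\pi/4+O(\min(1,v))$. For $t\asymp X$ it follows that
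$$\ell_q(t)=\frac{\pi\chi(q)\Lambda_q}{4q}+O\bigl(\sqrt{D/X}\bigr),$$
and both $\ell_q(t)$ and $\Lambda_q/q$ are $O(D/q)$. As $|c_q(h)|\leq(q,h)$, we obtain the stated main term with an error $\lessapprox D^{3/2}X^{1/2}$.

Now fix $k\neq0$, $d_1,d_2,b_2$ and $g\mid(m_2,h)$, and sum over $b_1$. The $j$-th derivatives in $t$ of $F$ and of $b_1\partial F/\partial b_1$ are $O_j(X^{-j})$. Hence for real $1\leq b_1\leq Q/d_1$ we have
$$|A_k|+\Bigl|b_1\frac{\partial A_k}{\partial b_1}\Bigr|\ll\frac X{m_1s}\Bigl(\frac{m_1s}{Xk}\Bigr)^2\ll\frac D{k^2}.$$
Put $d'=d_1/(g,d_1)$. The odd $b_1$ with $(m_1,m_2)=g$ are the numbers $bg/(g,d_1)$ with $(d'b,s)=1$, and for them $m_1/g=d'b$. We have $\chi(b)=-ie(b/4)$ for odd $b$, and $4\mid s$. So completion and Weil's bound for Kloosterman sums give, for $Y\leq Q$ and $a=ku\overline{d'}$,
$$\sum_{\substack{b\leq Y\\(b,s)=1}}\chi(b)e\Bigl(\frac{a\bar b}s\Bigr)\lessapprox\Bigl(1+\frac Ys\Bigr)s^{1/2}(a,s)^{1/2}\ll Q\Bigl(\frac{|k|(h,m_2)}{m_2}\Bigr)^{1/2}.$$
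By partial summation and the divisor bound, the terms with $k\ne0$ contribute in total
$$\lessapprox D^2Q\sum_{k\neq0}|k|^{-3/2}\sum_{m_2\leq Q}\Bigl(\frac{(h,m_2)}{m_2}\Bigr)^{1/2}\lessapprox D^2Q^{3/2}\ll D^{11/4}X^{3/4}.\qedhere$$
\end{proof}

These two lemmas give \eqref{A} except for the largest $H$.

\begin{lemma}\label{lA}
If $1\leq H\leq X^{6/25}$, then $\mes E(X,H)\ll X\sqrt{\ln X}/H$.
\end{lemma}

\begin{proof}
Fix smooth functions $\phi,\Omega\geq0$, supported in $(-1,1)$ and $[1/2,3]$ respectively, with $\int\phi=1$ and $\Omega\geq1$ on $[1,2]$. Put $\Omega_0=\int\Omega$, $\kappa=\pi\Lambda_1/8$ and
$$\Sigma(y)=\sum_nw(n)\phi\Bigl(\frac{n-y}H\Bigr).$$
This function vanishes on $E(X,H)$. From $\sum_{n\leq t}r_0(n)=\pi t/8+O(\sqrt t)$ we get $\sum_{n\leq t}w(n)=\kappa t+O(\sqrt{Dt})$. Partial summation then gives
\begin{equation}\label{first}
\int\Omega(y/X)\Sigma(y)\,dy=\Omega_0\kappa XH+O(H\sqrt{DX}).
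\end{equation}
Further,
$$\int\Omega(y/X)\Sigma(y)^2dy=H\sum_{4\mid h,\ |h|\leq2H}\ \sum_nw(n)w(n+h)f_h(n),$$
where
$$f_h(t)=\int\Omega\Bigl(\frac{t-Hu}X\Bigr)\phi(u)\phi\Bigl(u+\frac hH\Bigr)du.$$
The functions $f_h$ satisfy the hypotheses of Lemma \ref{lcorr}. Also $\int f_h=\Omega_0X\Phi(h/H)$, where $\Phi(v)=\int\phi(u)\phi(u+v)\,du$. For odd $q$, Poisson summation gives
$$\sum_{4\mid h}\Phi\Bigl(\frac hH\Bigr)c_q(h)=\frac H4\sum_{\substack{a\in\mathbb Z\\(a,q)=1}}\widehat\Phi\Bigl(\frac{aH}{4q}\Bigr)=\frac H4\,1_{q=1}+O(q).$$
Removing the term $h=0$ changes the left side by $O(q)$.

We use Lemma \ref{lcorr} for $h\neq0$. Lemma \ref{lw} bounds both the term $h=0$ and the resulting sum $\sum_q\Lambda_q^2/q$. Thus
$$\int\Omega(y/X)\Sigma(y)^2dy=\Omega_0\kappa^2XH^2+O\Bigl(\frac{XH}{\sqrt{\ln X}}+H^2D^3X^{3/4}\Bigr).$$
Here $HD^3X^{3/4}\leq X^{0.993}$. Together with \eqref{first} this yields
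$$\kappa^2H^2\mes E(X,H)\leq\int\Omega(y/X)(\Sigma(y)-\kappa H)^2dy\ll\frac{XH}{\sqrt{\ln X}}.$$
Since $\kappa^2\asymp1/\ln X$, the lemma follows.
\end{proof}

We turn to long gaps, and assume until the end of Lemma \ref{lLV} that $X^{1/5}\leq H\ll X^{1/4}$. The letter $N$ will denote a power of two with $1\leq N\leq XH^{-2}\ln^4X$, and we put
$$T=\sqrt{XN},\qquad L=T/N=\sqrt{X/N}\gtrapprox H.$$

\begin{lemma}\label{lred}
For each $N$ there are a number $V=V_N\gtrapprox\sqrt T$ and a sum
$$S(t)=S_N(t)=\sum_{N\leq n<2N}a_ne\bigl(t\sqrt{n/N}\bigr),\qquad|a_n|\leq1,$$
such that $E(X,H)$ is the union of the sets
$$E_N=\{y\in E(X,H):\ |S_N(\sqrt{Ny})|\geq V_N\}.$$
\end{lemma}

\begin{proof}
Kalmynin \cite[Lemma 5]{Ka} proved that if $y>3$, $R(y)\geq H>1$ and $M\geq2yH^{-2}\ln y$, then
$$1+\sum_{n\geq1}r_2(n)J_0(2\pi\sqrt{ny})e^{-\pi n/M}\ll y^{-1/200}.$$
Take $M=4XH^{-2}\ln2X$. The terms outside our blocks $[N,2N)$ contribute $o(1)$. In the other terms we use $J_0(u)=\sqrt{2/(\pi u)}\cos(u-\pi/4)+O(u^{-3/2})$, whose error term also contributes $o(1)$. Hence for $y\in E(X,H)$
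$$\sum_N\Bigl|\sum_{N\leq n<2N}r_2(n)n^{-1/4}e^{-\pi n/M}e(\sqrt{ny})\Bigr|\gg X^{1/4}.$$
Let $r^*=\max_{n\leq X}r_2(n)\lessapprox1$. It suffices to take $a_n=r_2(n)(N/n)^{1/4}e^{-\pi n/M}/r^*$ and $V=c\sqrt T/(r^*\ln X)$ with a small constant $c>0$.
\end{proof}

Put $\W=\{t\in[T,2T]:|S(t)|\geq V\}$. The frequencies of $S$ are $\gg1/N$ apart, so $\int_T^{2T}|S|^2\ll TN$. Therefore
\begin{equation}\label{mv}
\mes E_N\ll\frac XT\mes\W,\qquad\mes\W\lessapprox N.
\end{equation}
This gives only $\mes E_N\lessapprox X/L$. Both of our improvements use the following spacing estimate, which is uniform in $\xi$.

\begin{lemma}\label{lsp}
For real $\xi$ and $\Delta>0$, the number of pairs $n\neq n'$ in $[N,2N)$ with $|\sqrt n-\sqrt{n'}-\xi|\leq\Delta/\sqrt N$ is $\lessapprox\Delta N+\sqrt N$.
\end{lemma}

\begin{proof}
We may assume that $\Delta\geq N^{-1/2}$. We may also assume that $\Delta$ is less than a small constant, since otherwise each $n'$ gives $O(\Delta)$ values of $n$. By symmetry it is enough to count pairs with $n>n'$. After doubling $\Delta$ we may suppose that $\xi$ is one of the differences counted. Then $1/(3\sqrt N)\leq\xi\leq\sqrt N$, and each pair has $\eta=\sqrt n-\sqrt{n'}\in[\xi/2,2\xi]$.

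Put $h=n-n'$, $Y=6\xi\sqrt N$, $\alpha=\xi^{-2}$ and $\delta=\Delta\sqrt N/\xi$. Then $1\leq h\leq Y$ and
$$2(n+n')=h^2\eta^{-2}+\eta^2=\alpha h^2+\xi^2+O(\delta).$$
If $\delta\gg1$, there are $O(Y\delta)=O(\Delta N)$ pairs. Otherwise each $h$ gives $O(1)$ pairs, and it must satisfy $\|\alpha h^2+\xi^2\|\ll\delta$. By Fej\'er's kernel of order $J\asymp1/\delta$, the number of such $h$ is $O(\Delta N+\Theta)$, where
$$\Theta=\frac1J\sum_{j\leq J}\Bigl|\sum_{h\leq Y}e(j\alpha h^2)\Bigr|.$$
Choose a reduced fraction $a/q$ with $q\leq JY$ and $|\alpha-a/q|\leq1/(qJY)$. Cauchy's inequality, Weyl differencing and the divisor bound give
$$\Theta^2\lessapprox Y+\frac1J\sum_{k\leq2JY}\min\bigl(Y,\|k\alpha\|^{-1}\bigr)\lessapprox Y+\frac1J\Bigl(\frac{JY}q+1\Bigr)(Y+q)\ll Y+\frac{Y^2}q.$$
Since $\alpha\geq6/Y$, we have $a\neq0$. As $JY\geq2$, this implies $1/q\leq2\alpha$. Hence $Y^2/q\ll N$. Also $Y\leq6N$, so $\Theta\lessapprox\sqrt N$.
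\end{proof}

The next lemma is the Bambah--Chowla construction for a tangent of rational slope.

\begin{lemma}\label{ltan}
For $p\in\mathcal P$ and $y\geq1$ we have
$$R(y)\leq\bigl(2\sqrt{py}\,\{\sqrt{py}\}\bigr)^{1/2}+p/4,$$
where $\{\cdot\}$ denotes the fractional part.
\end{lemma}

\begin{proof}
Write $p=a^2+b^2$, $l=\lfloor\sqrt{py}\rfloor$ and $k_0=\sqrt{py-l^2}$, so that $k_0^2\leq2\sqrt{py}\,\{\sqrt{py}\}$. Since $(a,b)=1$, the equation $au+bv=l$ has integer solutions. As $(u,v)$ runs over them, $k=av-bu$ runs over a whole residue class modulo $p$. Choose a solution with $|k-k_0|\leq p/2$. From $p(u^2+v^2)=l^2+k^2$ we get
$$|u^2+v^2-y|=|k^2-k_0^2|/p\leq k_0+p/4.\qedhere$$
\end{proof}

So inside a long gap none of the numbers $\{\sqrt{py}\}$, with $p$ small, can be close to zero. We now show that only a small part of the mean square of $S$ comes from such points.

\begin{lemma}\label{lB}
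We have $\mes E(X,H)\lessapprox X^{5/3}H^{-4}$.
\end{lemma}

\begin{proof}
Put $Z=H^2X^{-1/3}$ and $\eta=HX^{-1/3}/16$. Then $X^{1/15}\leq Z\leq H$. Let $p,p'$ run over the primes of $\mathcal P$ up to $Z$, and let $\Pi\gg Z/\ln X$ be their number. If $y\in[X,2X]$ and $\{\sqrt{py}\}\leq\eta$ for some $p$, then Lemma \ref{ltan} gives $R(y)\leq H/2+H/4$. Hence $\{\sqrt{py}\}>\eta$ for all $p$ whenever $y\in E(X,H)$.

Fix a smooth $\phi$ supported in $[0,1]$ with $\int\phi=1$. The function
$$\frac1\eta\sum_{l\in\mathbb Z}\phi\Bigl(\frac{u-l}\eta\Bigr)=1+\sum_{j\neq0}\widehat\phi(\eta j)e(ju)$$
vanishes when $\{u\}>\eta$. Let $\eps>0$ be small, put $J=X^\eps/\eta$, and define
$$B(\rho)=\frac1\Pi\sum_p\ \sum_{0<|j|\leq J}\widehat\phi(\eta j)e(j\rho\sqrt p).$$
The terms with $|j|>J$ are negligible, so $B(\sqrt y)=-1+o(1)$ on $E(X,H)$. Consequently
$$V^2\mes E_N\ll\sqrt X\int\omega\bigl(\rho/\sqrt X\bigr)\,|S(\rho\sqrt N)|^2|B(\rho)|^2d\rho\ll\frac{X\mathcal N}{\Pi^2},$$
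where $\mathcal N$ is the number of solutions of
$$|\sqrt n-\sqrt{n'}+j\sqrt p-j'\sqrt{p'}|\leq X^{-1/2}.$$
The numbers $j\sqrt p$ are distinct and their squares are integers. They are therefore at least $1/(2J\sqrt Z)\gg X^{-1/6-\eps}$ apart. So $n=n'$ forces $(j,p)=(j',p')$, which gives $O(NJ\Pi)$ solutions. For $n\neq n'$ we fix $j,p,j',p'$ and apply Lemma \ref{lsp} with $\Delta=1/L$. Thus
$$\mathcal N\lessapprox NJ\Pi+J^2\Pi^2\bigl(N/L+\sqrt N\bigr).$$
Since $V^2\gtrapprox NL$, $L\gtrapprox H$ and $\sqrt X\gg H^2$, we obtain
$$\mes E_N\lessapprox X\Bigl(\frac J{\Pi L}+\frac{J^2}{L^2}+\frac{J^2}{\sqrt X}\Bigr)\lessapprox X^{5/3+2\eps}H^{-4}.$$
Summing over $N$ completes the proof.
\end{proof}

Lemma \ref{lB} improves on $X/H$ for $H>X^{2/9+\eps}$. To reach shorter gaps we sharpen the second bound in \eqref{mv}. We need the following theorem of Heath-Brown \cite[Theorem 4(iii)]{HB}. Let $Y\geq20$, let $\mathcal M$ be a set of $A$ integers in $(0,Y]$, and let $q_1,\ldots,q_P\in[0,1]$. Then
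\begin{equation}\label{HB}
\int_0^Y\Bigl|\sum_{k\in\mathcal M}k^{-it}\sum_{n\leq P}q_nn^{-it}\Bigr|^2dt\ll_\eps P^2A^2+(PY)^\eps\bigl(PAY+PA^{7/4}Y^{3/4}\bigr).
\end{equation}

\begin{lemma}\label{ldil}
Let $1\leq K,Y\leq X$, and let $\mathcal M$ be a set of $A$ integers in $[Y,2Y)$. The number of solutions of $|\ln(mk/m'k')|\leq1/Y$ with $k,k'\in\mathcal M$ and $1\leq m,m'\leq2K$ is
$$\lessapprox AK^2\bigl((A/Y)^{1/4}+K^{-1}+K^{-1}(A/Y)^{3/16}Y^{1/8}\bigr).$$
\end{lemma}

\begin{proof}
Put $M(t)=\sum_{k\in\mathcal M}k^{-it}$ and $Z(t)=\sum_{m\leq2K}m^{-it}$. By the positivity of Fej\'er's kernel and H\"older's inequality, the number of solutions is
$$\ll\frac1Y\int_0^Y|MZ|^2dt\leq\frac1Y\Bigl(\int_0^Y|M|^2dt\Bigr)^{3/4}\Bigl(\int_0^{20Y}|MZ^4|^2dt\Bigr)^{1/4}.$$
The first integral on the right is $O(AY)$. The coefficients of $Z^4$ are $\lessapprox1$, so by \eqref{HB} the second is $\lessapprox K^8A^2+K^4AY+K^4A^{7/4}Y^{3/4}$.
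\end{proof}

Let $1\leq K\leq L$ be a parameter and put $U=NK$. We cover $[T,2T]$ by the intervals $[t_c,t_c+U]$, where $t_c=T+cU$ and $c$ runs over the integers in $[0,L/K]$. Write $\xi_{n,n'}=\sqrt{n/N}-\sqrt{n'/N}$ and
$$g_c(t)=\omega\Bigl(\frac{t-t_c}U\Bigr)\sum_{n\neq n'}a_n\overline{a_{n'}}\,e(t\xi_{n,n'}).$$

\begin{lemma}\label{lwin}
If $L\leq\sqrt N$, then $\sum_c|\widehat{g_c}(\xi)|^2\lessapprox N^4$ for every real $\xi$.
\end{lemma}

\begin{proof}
We have $\widehat{g_c}(\xi)=\sum_ib_ie(c\theta_i)$, where $i$ runs over the pairs $n\neq n'$ with $|\xi_{n,n'}-\xi|\leq1/U$. Here $\theta_i=U(\xi_{n,n'}-\xi)\in[-1,1]$, and the coefficients $b_i\ll U$ do not depend on $c$. Inserting the weight $\omega(cU/T)$ and applying Poisson summation in $c$, we get
$$\sum_c|\widehat{g_c}(\xi)|^2\ll\frac TU\,U^2\,\#\{(i,i'):\|\theta_i-\theta_{i'}\|\leq U/T\}.$$
As $U\leq T\leq N^{3/2}$, Lemma \ref{lsp} shows that there are $\lessapprox N^2/U$ choices of $i$, and then $\lessapprox N^2/T$ choices of $i'$.
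\end{proof}

We can now prove the large value estimate.

\begin{lemma}\label{lLV}
If $L\leq\sqrt N$, then $\mes\W\lessapprox N(N^7L^{-18})^{1/25}$.
\end{lemma}

\begin{proof}
By \eqref{mv} we may assume that $L=N^h$ with $7/18\leq h\leq1/2$. Take $K=N^{(21h-4)/25}$, so that $1\leq K\leq L$. Fix $c$. Let $f$ be the indicator function of $\W\cap[t_c,t_c+U]$, and put $W=W_c=\int f$.

\emph{Step 1: duality and Poisson summation.} Choose $f_1$ with $|f_1|=f$ and $f_1S=f|S|$. Fix a smooth $\phi\geq0$ supported in $[1/2,2]$, with $\phi(v)\geq2v$ on $[1,\sqrt2]$. Cauchy's inequality, followed by Poisson summation with the weight $\phi(\sqrt{n/N})/(2\sqrt{n/N})$, gives
$$W^2V^2\leq N\sum_{N\leq n<2N}\Bigl|\int f_1(t)e\bigl(t\sqrt{n/N}\bigr)dt\Bigr|^2\leq N^2\sum_{m\in\mathbb Z}I_m,$$
where
$$I_m=\iint f_1(t)\overline{f_1(t')}\,k_m(t-t')\,dt\,dt',\qquad k_m(u)=\int\phi(v)e(uv-mNv^2)\,dv.$$
By Plancherel's theorem $I_0\ll W$. For $|m|>2K$ and $|u|\leq U$, integration by parts gives $k_m(u)\ll(mN)^{-2}$, so these $m$ contribute $O(W)$ to $\sum I_m$. For the remaining $m$ we use the Fresnel integral
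$$k_m(u)=\frac{e(\mp1/8)}{\sqrt{2|m|N}}\int\widehat\phi(s)\,e\Bigl(\frac{(u+s)^2}{4mN}\Bigr)ds.$$
It shows that $I_{\pm m}\ll(mN)^{-1/2}B_m$ for $m\geq1$, where
$$B_m=\sup_{|f_2|,|f_3|\leq f}\Bigl|\iint f_2(t)f_3(t')e\Bigl(\frac{tt'}{2mN}\Bigr)dt\,dt'\Bigr|.$$
By Cauchy's inequality in $m$,
\begin{equation}\label{dual}
W^2V^2\lessapprox N^2W+N^{3/2}\Bigl(\sum_{m\leq2K}B_m^2\Bigr)^{1/2}.
\end{equation}

The function $\nu(t)=V^{-2}\omega((t-t_c)/U)|S(t)|^2$ majorizes $f$. Put $r(u)=\int f(t)\nu(t+u)\,dt$ and $F=|\widehat r|=|\widehat f|\,|\widehat\nu|$. Applying Cauchy's inequality in $t$ and expanding the square, we find
$$B_m^2\leq W\iint f(t')f(t'')\Bigl|\widehat f\Bigl(\frac{t''-t'}{2mN}\Bigr)\Bigr|dt'dt''\leq W\int|\widehat f(\xi)|\,2mN\,r(2mN\xi)\,d\xi.$$
We sum over $m$, and then apply Cauchy's inequality in $\xi$ and Plancherel's theorem. This gives
$$\sum_{m\leq2K}B_m^2\leq W^{3/2}(2N\mathcal E)^{1/2},\qquad\mathcal E=\int\Bigl(\sum_{m\leq2K}F(u/m)\Bigr)^2du.$$
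Since $V^2\gtrapprox NL$, it follows from \eqref{dual} that
\begin{equation}\label{alt}
W\lessapprox N/L\qquad\text{or}\qquad W^5L^4\lessapprox N^3\mathcal E.
\end{equation}

\emph{Step 2: the estimate for $\mathcal E$.} The function $F$ is even and supported in $[-1,1]$. We split $[0,1]$ into the cells $C_k=[k/U,(k+1)/U]$, $0\leq k\leq U$, and group the cells into $O(\ln^3X)$ classes. By Minkowski's inequality it is enough to estimate $\mathcal E$ with $F$ restricted to one class.

The cell $C_0$ forms one class. On it $F\leq W\int\nu\lessapprox WU/L$, so it contributes $\lessapprox K^3W^2U/L^2$.

On the other cells $\widehat\nu=V^{-2}\widehat{g_c}$. For $k\geq1$ put
$$x_k=\max_{C_k}|\widehat f|^2,\qquad y_k=\frac U{N^4}\int_{C_k}|\widehat{g_c}|^2,\qquad\beta_c=\sum_{1\leq k\leq U}\frac{y_k}k.$$
Lemma \ref{lwin} gives
\begin{equation}\label{beta}
y_k\lessapprox1,\qquad\sum_c\beta_c\lessapprox1.
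\end{equation}
For $\varphi(\xi)=e(t_c\xi)\widehat f(\xi)$ we have $x_k\leq\int_{C_k}(U|\varphi|^2+2|\varphi\varphi'|)$. Hence $\sum_kx_k\ll UW$ by Plancherel's theorem.

The cells with $x_k\leq W^2X^{-20}$ or $y_k\leq X^{-20}$ form one more class. Its contribution is trivially $O(W^2)$, which is absorbed by the bound for $C_0$. We classify the other cells by the dyadic sizes of $k$, $x_k$ and $y_k$. Consider a class of $A$ cells with $Y\leq k<2Y$, $x_k\asymp x_*$ and $y_k\asymp y_*$. Then
$$Ax_*\ll UW,\qquad A/Y\ll\beta_c/y_*.$$
The conditions $u/m\in C_k$ and $u/m'\in C_{k'}$ are compatible only if $|\ln(mk/m'k')|\leq1/Y$. By Cauchy's inequality, the integral of $F(u/m)F(u/m')$ over such $u$ is $\ll Kx_*y_*N^4/(UV^4)$. So by Lemma \ref{ldil} the class contributes
$$\lessapprox\frac{K^3N^4W}{V^4}\,y_*\bigl((\beta_c/y_*)^{1/4}+K^{-1}+K^{-1}(\beta_c/y_*)^{3/16}U^{1/8}\bigr).$$
Only positive powers of $y_*\lessapprox1$ occur here. We conclude that
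\begin{equation}\label{En}
\mathcal E\lessapprox\frac{K^3W^2U}{L^2}+\frac{K^3N^2W}{L^2}\Gamma_c,\qquad\Gamma_c=\beta_c^{1/4}+\frac{1+\beta_c^{3/16}U^{1/8}}K.
\end{equation}

\emph{Step 3: summation over $c$.} From \eqref{alt} and \eqref{En} we get
$$W_c\lessapprox\frac{NK}L\Bigl(\frac1K+\Bigl(\frac{NK}{L^3}\Bigr)^{1/3}+\Bigl(\frac{N\Gamma_c}{L^2K}\Bigr)^{1/4}\Bigr).$$
There are $\asymp L/K$ values of $c$, so by \eqref{beta} the mean of $\beta_c$ is $\lessapprox K/L$. H\"older's inequality now gives
$$\frac{\mes\W}N\lessapprox\frac1K+\Bigl(\frac{NK}{L^3}\Bigr)^{\frac13}+\Bigl(\frac{N^4}{L^9K^3}\Bigr)^{\frac1{16}}+\Bigl(\frac N{L^2K^2}\Bigr)^{\frac14}+\Bigl(\frac{N^{18}}{L^{35}K^{27}}\Bigr)^{\frac1{64}}.$$
The five terms are powers of $N$ with exponents
$$\frac{4-21h}{25},\quad\frac{7-18h}{25},\quad\frac{7-18h}{25},\quad\frac{33-92h}{100},\quad\frac{279-721h}{800}.$$
None of them exceeds $(7-18h)/25$ when $h\geq11/29$, and $7/18>11/29$.
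\end{proof}

It remains to put the estimates together.

\begin{proof}[Proof of Theorem \ref{meas}]
By dyadic subdivision it is enough to prove the three bounds for $\mes E(X,H)$, with $X$ in place of $x$. We may assume that $X$ is large and $H\ll X^{1/4}$.

For $H\leq X^{6/25}$, the bound \eqref{A} is Lemma \ref{lA}. For larger $H$ it follows from Lemma \ref{lB}, because $6/25>2/9$. For $H\leq X^{1/5}$, both \eqref{B} and \eqref{C} follow from \eqref{A}. For larger $H$, the bound \eqref{B} is Lemma \ref{lB}. Also \eqref{B} implies \eqref{C} when $H\geq X^{29/129}$.

Finally, let $X^{1/5}\leq H\leq X^{29/129}$. If $L\leq X^{1/4}$, then $L\leq\sqrt N$, and \eqref{mv} and Lemma \ref{lLV} give
$$\mes E_N\lessapprox\frac XL\Bigl(\frac{X^7}{L^{32}}\Bigr)^{1/25}\lessapprox X^{32/25}H^{-57/25}.$$
If $L>X^{1/4}$, then \eqref{mv} gives $\mes E_N\lessapprox X^{3/4}\leq X^{32/25}H^{-57/25}$. Summing over $N$ proves \eqref{C}.
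\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The integral of $R(y)^{\gamma-1}$ over a gap of length $d$ equals $2^{1-\gamma}d^\gamma/\gamma$. By Theorem \ref{tBC} there is therefore a constant $C$ such that
$$G_\gamma(x)\ll\int_0^xR(y)^{\gamma-1}dy\ll x+\int_1^{Cx^{1/4}}H^{\gamma-2}m(x,H)\,dH.$$
For $1<\gamma\leq2$ we use $m(x,H)\leq x$ when $H\leq\sqrt{\ln x}$, and \eqref{A} otherwise. This gives the first two cases.

For $\gamma>2$ put $H=x^\theta$. Theorem \ref{meas} shows that $G_\gamma(x)\ll x^{\alpha+\eps}$, where
$$\alpha=\max_{0\leq\theta\leq1/4}\Bigl((\gamma-1)\theta+\min\Bigl(1-\theta,\ \frac{32-57\theta}{25},\ \frac53-4\theta\Bigr)\Bigr).$$
The function being maximized is concave and piecewise linear. Its slopes are $\gamma-2$, $\gamma-82/25$ and $\gamma-5$, with breaks at $\theta=7/32$ and $\theta=29/129$. In the last three cases of the theorem the maximum is attained at $\theta=7/32$, $29/129$ and $1/4$ respectively, which gives the stated exponents.
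\end{proof}

\section{Conclusion}

We have not proved Conjecture \ref{conj} for any $\gamma\geq2$. At $\gamma=2$, the estimate \eqref{A} shows that each dyadic range of gap lengths contributes at most the conjectured order $x\sqrt{\ln x}$. The remaining factor $\ln x$ is the number of these ranges. By \eqref{C}, gaps longer than $x^{7/32+\eps}$ contribute $o(x)$, so the difficulty lies entirely with shorter gaps.

On the Lindel\"of hypothesis, \cite[Theorem 4(ii)]{HB} replaces the bracket in Lemma \ref{ldil} by $A/Y+1/K$. Taking $K$ between $\sqrt N/L$ and $L^3/N$ in Lemma \ref{lLV} then lowers the threshold $7/32$ to $3/14$. A bound $G_\gamma(x)\ll x^{1+\eps}$ for some $\gamma>2$ would require a power saving over $x/H$ for $H=x^\theta$ with $\theta>0$ arbitrarily small, and our arguments do not provide one.

\end{document}
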